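\documentclass[preprint]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{R}
\DeclareMathOperator{\borderrank}{\underline{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Nonmultiplicativity of tensor rank follows from one interpolation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank of a tensor is the length of its shortest expression as a sum of simple tensors. Christandl, Jensen and Zuiddam proved that rank is not multiplicative under the tensor product, and that multiplicativity fails for high powers of every tensor whose border rank is below its rank. We deduce their theorem from a single identity: Lagrange's formula, applied to the coordinates of a rank decomposition before any limit is taken. The proof does not convert limits into degenerations, and it uses no error degrees, Zariski closures or symmetric powers. It covers the topological and the algebraic definition of border rank, and large finite fields as well as infinite ones.

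Some condition on the field is necessary. Over the field with two elements, the $W$~tensor has border rank below its rank, and yet its rank is multiplicative on all powers.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Fix a field $\FF$ and a nonzero tensor $t\in\FF^{d_1}\otimes\cdots\otimes\FF^{d_k}$, and put $d=d_1+\cdots+d_k$. The \emph{rank} $\rank(t)$ is the least number of simple tensors $u_1\otimes\cdots\otimes u_k$ that add up to~$t$. The \emph{border rank} $\borderrank(t)$ has two customary definitions. It is the least $r$ such that
\begin{itemize}
\item[(T)] for $\FF=\CC$: some sequence of tensors of rank at most $r$ converges to $t$;
\item[(A)] for any $\FF$: some sum of $r$ simple tensors, whose vectors have coordinates in $\FF[\eps,\eps^{-1}]$, has the form $t+\eps t_1+\cdots+\eps^e t_e$.
\end{itemize}
An expression as in (A) is called a \emph{degeneration}, and $e$ is its \emph{error degree}. Our proofs work with either definition and do not use that the two agree over~$\CC$.

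The power $t^{\otimes n}$ is regarded as a tensor of order $kn$. Multiplying out two decompositions shows that $\rank(s\otimes t)\le\rank(s)\rank(t)$, and hence $\rank(t^{\otimes n})\le\rank(t)^n$. The purpose of this paper is a short proof of the following result.

\begin{theorem*}[Christandl, Jensen and Zuiddam \cite{CJZ}]
There are tensors $s,t$ with $\rank(s\otimes t)<\rank(s)\rank(t)$. More precisely, if $\borderrank(t)<\rank(t)$, then $\rank(t^{\otimes n})<\rank(t)^n$ for all sufficiently large $n$.
\end{theorem*}

Here, as in the proof in \cite{CJZ}, the field is either infinite, or finite and large enough for the tensor at hand. Corollary~\ref{cor:main} makes this precise, and Section~\ref{sec:small} shows that the condition cannot be dropped.

Two routes to the theorem are known to us. The original one \cite[Theorem~8]{CJZ} follows Bini~\cite{Bini}. It takes a degeneration, tracks its error degree under powers, and interpolates in $\eps$. To start from (T), it first needs Alder's theorem, a result of algebraic geometry that turns a convergent sequence into a degeneration (see \cite{Alder} and \cite[Chapter~20]{BCS}). A variant that interpolates on an algebraic curve appears in \cite[Section~6]{CGJ}.

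The second route is the closest to ours. It can be extracted from work of Christandl, Hoeberechts, Nieuwboer, Vrana and Zuiddam \cite[Lemma~2.3 and the proof of Theorem~2.2]{CHNVZ}. They show by duality that if $t$ is in the Zariski closure of a set $A$, then $t^{\otimes n}$ is in the span of the $n$th powers of elements of~$A$. They then select a basis among these powers and bound its size by the dimension of a symmetric power. The idea of confining $t^{\otimes n}$ to a span of polynomially many powers comes from there and from Kaski and Micha{\l}ek~\cite{KM}, who also use multivariate interpolation, in the entries of the tensor.

Our approach is to interpolate in the coordinates of the \emph{decomposition}, on a grid that is fixed in advance. With $r=\borderrank(t)$ this gives
\begin{equation}\label{eq:bound}
\rank(t^{\otimes n})\le (n+1)^{rd}\,r^n\qquad\text{whenever } |\FF|>n.
\end{equation}
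The nodes do not depend on how $t$ is approximated, so Alder's theorem and the error degree disappear from the first route. The second route is already short, and there the saving is smaller: the spanning set is written down directly, so no dimension has to be computed and no basis chosen. Moreover, the same identity handles finite fields. For these the second route needs a separate argument, because every set of tensors of a given format is then Zariski closed.

\section{Interpolation on a grid}\label{sec:grid}

Given $r\ge1$, take vectors of indeterminates $u_{ij}$ of length $d_i$, for $1\le i\le k$ and $1\le j\le r$. List their $m=rd$ coordinates as $x=(x_1,\ldots,x_m)$ and put
\[
p(x)\coloneqq\sum_{j=1}^r u_{1j}\otimes\cdots\otimes u_{kj}.
\]
The values of $p$ on $\FF^m$ are exactly the tensors of rank at most $r$. Every entry of $p(x)$ has degree at most one in each variable.

\begin{theorem}\label{thm:grid}
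Let $r=\borderrank(t)$ and $1\le n<|\FF|$. Then $\rank(t^{\otimes n})\le(n+1)^{rd}\,r^n$.
\end{theorem}

\begin{proof}
Choose a set $S\subseteq\FF$ with $n+1$ elements. The entries of $p(x)^{\otimes n}$ have degree at most $n$ in each variable. Lagrange's formula, applied to one variable after another, therefore gives the polynomial identity
\begin{equation}\label{eq:grid}
p(x)^{\otimes n}=\sum_{a\in S^m}\lambda_a(x)\,p(a)^{\otimes n},
\qquad
\lambda_a(x)\coloneqq\prod_{\ell=1}^m\ \prod_{c\in S\setminus\{a_\ell\}}\frac{x_\ell-c}{a_\ell-c}.
\end{equation}
It follows that $t^{\otimes n}$ lies in the span $L$ of the tensors $p(a)^{\otimes n}$, $a\in S^m$. Indeed, in case~(T), the tensor $t^{\otimes n}$ is a limit of values of \eqref{eq:grid}, and the linear subspace $L$ is closed. In case~(A), substitute for $x$ the Laurent polynomials $x(\eps)$ with $p(x(\eps))=t+\eps t_1+\cdots+\eps^et_e$, and read off the coefficient of $\eps^0$ on both sides.

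Thus $t^{\otimes n}$ is a linear combination of $(n+1)^m$ tensors, each of rank at most~$r^n$.
\end{proof}

\begin{corollary}\label{cor:main}
Suppose that $r=\borderrank(t)<\rank(t)$. Let $n_0$ be the least positive integer with $(n_0+1)^{rd}<(1+1/r)^{n_0}$. If $|\FF|>n_0$, in particular if $\FF$ is infinite, then $\rank(t^{\otimes n})<\rank(t)^n$ for every $n\ge n_0$.
\end{corollary}

\begin{proof}
The integer $n_0$ exists because an exponential outgrows a polynomial. Theorem~\ref{thm:grid} gives $\rank(t^{\otimes n_0})<(r+1)^{n_0}\le\rank(t)^{n_0}$. Each further factor $t$ multiplies the rank by at most $\rank(t)$.
\end{proof}

\begin{remark}
The power $n_0$ and the required field size depend only on $r$ and $d$. For a tensor with a known $r$-term degeneration of small error degree $e$, the estimate $(ne+1)r^n$ of \cite{CJZ} is numerically better than \eqref{eq:bound}.
\end{remark}

\section{The rank of the $W$ tensor is not multiplicative}\label{sec:W}

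To finish the proof of the theorem we need one tensor to which Corollary~\ref{cor:main} applies. We take the classical example, also used in \cite{CJZ}, and include the standard verification. Write $b_1,b_2$ for the unit vectors of $\FF^2$. For $k\ge3$ let
\[
W_k\coloneqq\sum_{i=1}^k b_1^{\otimes(i-1)}\otimes b_2\otimes b_1^{\otimes(k-i)}.
\]

\begin{proposition}\label{prop:W}
Over every field, $\borderrank(W_k)\le2$ and $\rank(W_3)=3$.
\end{proposition}

\begin{proof}
The expression $\eps^{-1}(b_1+\eps b_2)^{\otimes k}-\eps^{-1}b_1^{\otimes k}$ is a polynomial in $\eps$ with constant term $W_k$. This proves the first claim under either definition.

Clearly $\rank(W_3)\le3$. Contracting the first leg of $W_3$ with all linear forms yields the two-dimensional space of matrices $\begin{psmallmatrix}\beta&\alpha\\ \alpha&0\end{psmallmatrix}$. If $W_3$ were a sum of two simple tensors, this space would be contained in, and hence equal to, the span of two singular matrices. But its singular elements all lie on the line $\alpha=0$.
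\end{proof}

Corollary~\ref{cor:main} now gives $\rank(W_3^{\otimes n})<3^n$ for some $n$. For the least such $n$, the pair $s=W_3^{\otimes(n-1)}$, $t=W_3$ satisfies $\rank(s\otimes t)<\rank(s)\rank(t)$. This completes the proof of the theorem.

\section{Multiplicativity over small fields}\label{sec:small}

This section is not needed for the theorem. It explains the role of the field. We first show that the rank of $W_3$ fails to be multiplicative, already at the square, over every field except $\FF_2$. In \cite[Section~3]{CJZ} this is shown for fields of characteristic other than two that contain $\sqrt2$. We use the same expansion with a different auxiliary tensor and a free parameter, which avoids square roots and division by two.

\begin{proposition}\label{prop:square}
If $|\FF|\ge3$, then $\rank(W_3^{\otimes2})\le8$.
\end{proposition}

\begin{proof}
Let $z=b_2\otimes b_2\otimes b_1$. For every $c\ne0$, the tensor
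\[
W_3+cz=c^{-1}(b_1+cb_2)\otimes(b_1+cb_2)\otimes b_1+b_1\otimes b_1\otimes(b_2-c^{-1}b_1)
\]
has rank at most two. Pick $c\notin\{0,1\}$. Then
\[
W_3^{\otimes2}=(W_3+z)^{\otimes2}-(W_3+cz)\otimes z-z\otimes\bigl(W_3+(1-c)z\bigr)
\]
has rank at most $4+2+2$.
\end{proof}

Over $\FF_2$ no power gives any saving. The proof counts nonzero evaluations, which is a familiar way to bound rank over finite fields (compare \cite{BHHKK}).

\begin{proposition}\label{prop:two}
Over $\FF_2$ we have $\rank(W_k^{\otimes n})=k^n$ for all $k\ge3$ and $n\ge1$.
\end{proposition}

\begin{proof}
Only the lower bound needs proof. Choose $i\in\{1,\ldots,k\}$ and $\gamma_1,\ldots,\gamma_k\in\FF_2$ uniformly and independently. Define the linear form $f=f_1\otimes\cdots\otimes f_k$ by
\[
f_i=b_2^*,\qquad f_\ell=b_1^*+\gamma_\ell\, b_2^*\quad(\ell\ne i).
\]
Since $f_i(b_1)=0$, only the $i$th term of $W_k$ contributes to $f(W_k)$, and so $f(W_k)=1$ always.

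Let $u=u_1\otimes\cdots\otimes u_k$ be a simple tensor and let $J=\{\ell: b_2^*(u_\ell)\ne0\}$. If $f(u)\ne0$, then $i\in J$, and for each $\ell\in J\setminus\{i\}$ the bit $\gamma_\ell$ takes the one value for which $f_\ell(u_\ell)\ne0$. Therefore
\[
\Pr[f(u)\ne0]\le\frac{|J|}{k}\,2^{1-|J|}\le\frac1k.
\]
The tensor product of $n$ independent copies of $f$ is thus nonzero on a given simple tensor of order $kn$ with probability at most $k^{-n}$. It always takes the value $1$ on $W_k^{\otimes n}$, so it is always nonzero on some term of a given decomposition. By the union bound, that decomposition has at least $k^n$ terms.
\end{proof}

\begin{remark}
Over $\FF_2$, Propositions~\ref{prop:W} and~\ref{prop:two} give $\borderrank(W_k)<\rank(W_k)$ together with $\rank(W_k^{\otimes n})=\rank(W_k)^n$ for all $n$. The implication in the theorem is therefore false without a condition on the field. In particular, the last corollary of \cite[Section~2]{CJZ} has to be read with the large-field hypothesis of the corollaries that precede it.
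\end{remark}

\begin{thebibliography}{9}

\bibitem{CJZ}
M.~Christandl, A.~K. Jensen, J.~Zuiddam,
Tensor rank is not multiplicative under the tensor product,
Linear Algebra Appl. 543 (2018) 125--139. arXiv:1705.09379.

\bibitem{Bini}
D.~Bini,
Relations between exact and approximate bilinear algorithms. Applications,
Calcolo 17 (1980) 87--97.

\bibitem{Alder}
A.~Alder,
Grenzrang und Grenzkomplexit\"at aus algebraischer und topologischer Sicht,
Ph.D. thesis, Universit\"at Z\"urich, 1984.

\bibitem{BCS}
P.~B\"urgisser, M.~Clausen, M.~A. Shokrollahi,
Algebraic Complexity Theory, Springer, 1997.

\bibitem{CGJ}
M.~Christandl, F.~Gesmundo, A.~K. Jensen,
Border rank is not multiplicative under the tensor product,
SIAM J. Appl. Algebra Geom. 3 (2019) 231--255. arXiv:1801.04852.

\bibitem{CHNVZ}
M.~Christandl, K.~Hoeberechts, H.~Nieuwboer, P.~Vrana, J.~Zuiddam,
Asymptotic tensor rank is characterized by polynomials,
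in: Proceedings of the 57th Annual ACM Symposium on Theory of Computing, 2025. arXiv:2411.15789.

\bibitem{KM}
P.~Kaski, M.~Micha{\l}ek,
A universal sequence of tensors for the asymptotic rank conjecture,
2024. arXiv:2404.06427.

\bibitem{BHHKK}
A.~Bhrushundi, P.~Harsha, P.~Hatami, S.~Kopparty, M.~Kumar,
On multilinear forms: bias, correlation, and tensor rank,
2018. arXiv:1804.09124.

\end{thebibliography}

\end{document}
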